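\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{setup}[thm]{Set-up}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\step}[2]{\smallskip\noindent\emph{Step #1. #2.}}

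\title{A short proof that nonvanishing implies abundance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14E30; Secondary 14C30, 14F17}
\keywords{Nonvanishing, abundance, log canonical pairs, extension of sections, cyclic covers}

\begin{document}

\begin{abstract}
We give a short proof that the nonvanishing conjecture implies the abundance conjecture. The step that has so far required mixed Hodge modules or $L^2$ estimates is reduced to the classical Hodge theory of a cyclic cover and the expansion $(1+\xi)^\lambda=1+\lambda\xi+\cdots$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

All varieties in this paper are complex.

Our subject is the relation between two central conjectures of the minimal model program.

\begin{conj}[Nonvanishing]\label{conj:nv}
Every smooth projective variety $X$ with pseudo-effective canonical divisor has $\kappa(X)\geq0$.
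\end{conj}

\begin{conj}[Abundance]\label{conj:ab}
The Kodaira dimension and the numerical dimension of a smooth projective variety are equal.
\end{conj}

Both statements are classical in dimension at most three \cite{Miy88,Kaw92}. In 2026, Liu \cite{Liu26} and OpenAI \cite{OAI26a,OAI26b} showed, using mixed Hodge modules, that the first implies the second in every dimension. The preprint \cite{OAI26a} also gives a proof of Conjecture~\ref{conj:nv}, which we do not use. Cao and P\u{a}un \cite{CP26}, building on \cite{OAI26c}, then replaced the Hodge modules by an analytic extension theorem, on which the streamlined account \cite{HJL26} relies. We give a proof that needs neither tool. The following is the main theorem of \cite{Liu26}.

\begin{thm}\label{thm:main1}
If Conjecture~\ref{conj:nv} holds in dimension $d$, then every projective lc pair of dimension at most $d$ admits a good minimal model or a Mori fiber space. Consequently Conjecture~\ref{conj:ab} is true in these dimensions.
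\end{thm}

For effective pairs, nonvanishing is needed only in lower dimension. The next statement is proved for klt pairs in \cite{Liu26}; our argument treats lc pairs at no extra cost.

\begin{thm}\label{thm:main2}
If Conjecture~\ref{conj:nv} holds in dimension $d-1$, then every projective lc pair $(X,B)$ of dimension at most $d$ with $|K_X+B|_{\RR}\neq\emptyset$ admits a good minimal model.
\end{thm}

Both theorems follow by standard arguments from an unconditional lifting theorem, whose proof is the new part of this paper.

\begin{thm}\label{thm:lift}
Let $(X,\Delta)$ be a projective lc pair with $\Delta$ rational. Suppose that $K_X+\Delta\sim_{\QQ}D$, where $D\neq0$ is an effective $\QQ$-divisor whose reduced support $S$ is contained in $\lfloor\Delta\rfloor$. Let $m\geq2$ be an integer such that $mD$ is Cartier and $\OO_S(mD)$ is globally generated. Then the restriction map
\[
H^0(X,\OO_X(mD))\longrightarrow H^0(S,\OO_S(mD))
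\]
is surjective. In particular, $\OO_X(mD)$ is globally generated.
\end{thm}

For $\QQ$-factorial dlt pairs, the weaker conclusion $\kappa(D)>0$ is \cite[Theorem~1.1]{OAI26b}.

\subsection*{Structure of the paper}
Section~\ref{sec:sketch} explains the idea and compares it with earlier proofs. Section~\ref{sec:prelim} lists the results that we quote, and Section~\ref{sec:reduction} contains the birational reduction. Theorem~\ref{thm:lift} is proved in Sections~\ref{sec:filtration}--\ref{sec:finite}, without the minimal model program; the key computation is \eqref{eq:taylor}. Section~\ref{sec:main} deduces Theorems~\ref{thm:main1} and~\ref{thm:main2}, and Section~\ref{sec:final} collects an application and two examples.

\section{Sketch of the proof}\label{sec:sketch}

\subsection*{A model case}
Suppose that $X$ and $S$ are smooth, that $\Delta=D=S$, and that $X$ has a nowhere vanishing top form $\Omega$. It suffices to extend a section $s$ of $\OO_S(mS)$ whose zero divisor $H$ is smooth. So we look for a rational function with a pole of order $m$ along $S$ and leading coefficient $s$. Assume that we have local solutions $f_\alpha$ whose differences have poles of order at most $t$, where $1<t<m$. The obstruction to lowering $t$ is the class
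\[
o=[f_\beta-f_\alpha]\in H^1(S,\OO_S(tS)).
\]

\subsection*{A fractional power}
Put $\lambda=1-(t-1)/m$. Near $S\setminus H$, the multivalued forms $f_\alpha^\lambda\Omega$ satisfy
\[
f_\beta^\lambda\Omega-f_\alpha^\lambda\Omega
=\lambda(f_\beta-f_\alpha)f_\alpha^{\lambda-1}\Omega+(\text{a holomorphic form}).
\]
The exponent is chosen so that the right side has at most a simple pole. Its residue represents $\lambda o$, multiplied by $s^{\lambda-1}$. The left side shows that this cocycle is a coboundary once poles of higher order are allowed. Allowing such poles does not change residue pairings. Since $\lambda\neq0$, the class $o$ therefore pairs to zero with the compactly supported cohomology of the local system spanned by $s^{\lambda-1}$ on $S\setminus H$. Since $0<1-\lambda<1$, Hodge theory says that this cohomology surjects onto the Serre dual of $H^1(S,\OO_S(tS))$. Hence $o=0$.

When $t$ reaches $1$, the usual injectivity theorem finishes the extension. The general case is the same computation on a log resolution, with $t$ rational.

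\subsection*{Relation to earlier work}
\begin{enumerate}
\item Lifting through infinitesimal neighborhoods of the boundary by Hodge theory goes back to Kawamata's treatment of numerical dimension one \cite{Kaw92}; see also \cite{LX25}. The reduction to a divisor supported on the reduced boundary follows \cite{DHP13,LX25,Liu26}.
\item The closest proofs are \cite{Liu26,OAI26b}, from which we take the plan of lifting from the whole of $S$, one layer at a time. They study the obstruction along the morphism defined by $D|_S$, and control its component in a higher direct image by a vanishing theorem for Hodge modules. We lift one section and never use that morphism. There is then no need to split the obstruction, or to introduce root stacks or frame bundles.
\item The proof in \cite{CP26} first shows, by an extremal section argument and $L^2$ estimates, that a metric with minimal singularities has no Lelong numbers. It then proves an extension theorem of Ohsawa--Takegoshi type on a reducible divisor. We need neither step. Their extension theorem has different hypotheses, and we do not recover it.
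\item Taking a root of the section to be extended, so that Hodge theory applies to the obstruction, is an idea of Levine \cite{Lev83} in the setting of smooth families. That local systems extend uniquely to thickenings, and so can be used to lift coherent classes, is the principle of Du Bois and Jarraud \cite{DJ74}. Our contribution is to combine the two through the forms $f_\alpha^\lambda\Omega$, in a situation where there is no family.
\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

Our terminology is that of \cite{KM98,Kol13}. Boundaries have real coefficients, and a \emph{$\QQ$-pair} is a pair with rational boundary. A \emph{minimal model} of $(X,B)$ is the target of a $(K_X+B)$-negative birational contraction on which the transform of $K_X+B$ is nef. It is \emph{good} if this transform is semi-ample. For a nef divisor $N$ on an $n$-dimensional projective variety, $\nu(N)$ is the largest $k$ with $N^k\cdot E^{n-k}>0$ for $E$ ample. We use freely the existence of crepant $\QQ$-factorial dlt modifications \cite[Theorem~10.4]{Fuj11} and adjunction to the lc centers of a dlt pair \cite[Section~4.2]{Kol13}.

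\subsection{The minimal model program}

\begin{thm}\label{thm:mmp}
Let $(X,B)$ be a projective lc pair of dimension at most $d$.
\begin{enumerate}
\item If Conjecture~\ref{conj:nv} holds in dimension $d$, then it holds in all smaller dimensions, and $|K_X+B|_{\RR}\neq\emptyset$ whenever $K_X+B$ is pseudo-effective \cite[Lemma~3.2 and Theorem~1.4]{Has18}.
\item If Conjecture~\ref{conj:nv} holds in dimension $d-1$ and $|K_X+B|_{\RR}\neq\emptyset$, then $(X,B)$ has a log minimal model in the sense of Birkar--Shokurov \cite[Theorems~1.4 and~3.1]{Has18}, cf.~\cite{Bir11}.
\item If $(X,B)$ has such a model, or if $K_X+B$ is not pseudo-effective, then some $(K_X+B)$-MMP ends with a minimal model or a Mori fiber space, respectively. If $(X,B)$ is $\QQ$-factorial dlt, so is the resulting pair \cite[Theorem~1.7]{HH20}, \cite[Theorem~4.1]{Bir12}.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Theorems~4.3 and~4.2]{FG14}}]\label{thm:fg}
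Let $(X,B)$ be a projective $\QQ$-factorial dlt $\QQ$-pair with $K_X+B$ nef.
\begin{enumerate}
\item If $K_X+B$ is semi-ample on each component of $\lfloor B\rfloor$, then it is semi-ample on the reduced scheme $\lfloor B\rfloor$.
\item If $\kappa=\nu$ for $K_X+B$ and for its restriction to every lc center, then $K_X+B$ is semi-ample.
\end{enumerate}
\end{thm}

Part (1) is the gluing theorem for slc pairs, applied to the pair given by adjunction on $\lfloor B\rfloor$.

\subsection{Hodge theory}
Constructible sheaves are taken in the analytic topology. By GAGA, we do not distinguish the algebraic and analytic cohomology of a coherent sheaf on a projective scheme.

\begin{thm}[{\cite[Theorem~2.3]{Amb14}, \cite[Theorem~1.1]{Fuj17}}]\label{thm:inj}
Let $Y$ be smooth and projective, let $C$ be a $\QQ$-divisor with snc support and coefficients in $(0,1]$, and let $L\sim_{\QQ}K_Y+C$ be a Cartier divisor. For every effective Cartier divisor $G$ supported on $\Supp C$ and every $i$, the map $H^i(Y,\OO_Y(L))\to H^i(Y,\OO_Y(L+G))$ is injective.
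\end{thm}

\begin{thm}[{\cite[Sections~4 and~5]{Kov11}, \cite[Section~6.1]{Kol13}}]\label{thm:db}
Let $W$ be a reduced projective scheme, $Z\subset W$ a reduced closed subscheme, and $j\colon W\setminus Z\to W$ the inclusion. If $W$ and $Z$ are Du Bois, then $H^i(W,j_!\CC)\to H^i(W,\mathcal I_Z)$ is surjective for every $i$.
\end{thm}

We apply Theorem~\ref{thm:db} only when $W$ and $Z$ are, \'etale locally, reduced unions of orbit closures in a normal toric variety. Such schemes are Du Bois. For instance, they are unions of lc centers of the toric pair, so \cite[Theorem~1.4]{KK10} applies.

\section{Reduction to a divisor supported on the boundary}\label{sec:reduction}

\begin{lem}\label{lem:rational}
Let $(X,B)$ be a projective $\QQ$-factorial dlt pair such that $K_X+B$ is nef and $|K_X+B|_{\RR}\neq\emptyset$. Then $B$ is a convex combination of rational boundaries $B'$ such that $(X,B')$ is lc and $K_X+B'$ is nef and $\QQ$-linearly equivalent to an effective divisor.
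\end{lem}

\begin{proof}
The boundaries $B'$ supported on $\Supp B$ for which $(X,B')$ is lc and $K_X+B'$ is nef form a rational polytope \cite[Remark~3.1 and Proposition~3.2(3)]{Bir11}. Write $K_X+B=D+\sum r_i\Div(g_i)$, with $D\geq0$, $r_i\in\RR$ and $g_i\in\CC(X)^*$. Consider the triples $(B',D',(r'_i))$ such that $B'$ lies in this polytope, $D'\geq0$ is supported on $\Supp D$, and $K_X+B'=D'+\sum r'_i\Div(g_i)$. They form a rational polyhedron containing $(B,D,(r_i))$. Every point of a rational polyhedron is a convex combination of its rational points.
\end{proof}

\begin{prop}\label{prop:reduction}
Assume Conjecture~\ref{conj:nv} in dimension $d-1$. Let $(X,B)$ be a projective lc $\QQ$-pair of dimension at most $d$, with $K_X+B\sim_{\QQ}D$ for a nef $\QQ$-divisor $D\geq0$. Then there are a projective $\QQ$-factorial dlt $\QQ$-pair $(X',B')$, with $X'$ birational to $X$, and a nef $\QQ$-divisor $D'\geq0$ on $X'$ such that
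\[
K_{X'}+B'\sim_{\QQ}D',\qquad \Supp D'\subset\lfloor B'\rfloor,\qquad
\kappa(D')\leq\kappa(D),\qquad \nu(D)\leq\nu(D').
\]
\end{prop}

\begin{proof}
Let $h\colon Y\to X$ be a log resolution of $(X,\Supp(B+D))$. Define $B_Y$ by giving coefficient $1$ to the exceptional divisors and to the strict transforms of the components of $D$, and keeping the other coefficients of $B$. Since $(X,B)$ is lc, the divisor $R:=K_Y+B_Y-h^*(K_X+B)$ is effective. The divisor $D_Y:=h^*D+R\sim_{\QQ}K_Y+B_Y$ is supported on $\lfloor B_Y\rfloor$. Moreover $h_*D_Y\leq cD$ for some integer $c>0$, so $\kappa(D_Y)\leq\kappa(D)$.

By Theorem~\ref{thm:mmp}(2) and (3), the pair $(Y,B_Y)$ has a $\QQ$-factorial dlt minimal model $(X',B')$. Let $D'$ be the pushforward of $D_Y$. It is nef, it is supported on $\lfloor B'\rfloor$, and $\kappa(D')=\kappa(D_Y)$.

Take a common resolution $u\colon W\to Y$, $u'\colon W\to X'$. Put $N:=u^*h^*D$ and $N':=u'^*D'$. Then $N-N'$ is $u'$-nef, and $u'_*(N'-N)=u'_*u^*R\geq0$. The negativity lemma \cite[Lemma~3.39]{KM98} gives $N\leq N'$. Both divisors are nef, so $N^k\cdot E^{\dim W-k}\leq N'^k\cdot E^{\dim W-k}$ for $E$ ample and all $k$. Thus $\nu(D)\leq\nu(D')$.
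\end{proof}

\section{The filtration by pole order}\label{sec:filtration}

\begin{setup}\label{setup}
Let $X,\Delta,D,S,m$ be as in Theorem~\ref{thm:lift}, and put $n:=\dim X$.
\begin{enumerate}
\item $\pi\colon Y\to X$ is a log resolution of $(X,\Delta)$. The reduced snc divisor $\Sigma$ consists of the exceptional divisors and the strict transform of $\Supp\Delta$.
\item $P:=\pi^*D$ and $A:=K_Y+\Sigma-\pi^*(K_X+\Delta)$. Both are supported on $\Sigma$, and $\Supp P=\pi^{-1}(S)$. The coefficients of $A$ are log discrepancies, so $A\geq0$. We have
\begin{equation}\label{eq:can}
K_Y+\Sigma\sim_{\QQ}P+A.
\end{equation}
\item For $t\in\QQ$ we put
\[
\FF_t:=\OO_X(\lfloor tD\rfloor),\qquad M_t:=\lfloor tP+A\rfloor,\qquad
\Sigma_t:=\Sigma-\{tP+A\}.
\]
The divisor $\Sigma_t$ has support $\Sigma$ and coefficients in $(0,1]$. By \eqref{eq:can},
\begin{equation}\label{eq:M}
M_t\sim_{\QQ}K_Y+\Sigma_t+(t-1)P.
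\end{equation}
\item $\eps$ is the reciprocal of a positive integer, chosen so that $\eps\ZZ$ contains every $t$ for which $tP+A$ is integral along some component of $P$. For $t\in\eps\ZZ$, the divisor $T_t:=M_t-M_{t-\eps}$ is then the reduced sum of the components of $P$ along which $tP+A$ is integral.
\end{enumerate}
\end{setup}

\begin{lem}\label{lem:filtration}
In Set-up~\ref{setup}, the following hold for every $t\in\eps\ZZ$.
\begin{enumerate}
\item $\pi_*\OO_Y(M_t)=\FF_t$, and $\FF_m/\FF_{m-\eps}=\OO_S(mD)$.
\item The natural map $H^1(X,\FF_t/\FF_{t-\eps})\to H^1(T_t,\OO_{T_t}(M_t))$ is injective.
\item The map $H^1(X,\FF_1)\to H^1(X,\FF_m)$ is injective.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The divisor $\pi_*A$ has coefficients in $[0,1)$, and coefficient $0$ along $S$ because $S\subset\lfloor\Delta\rfloor$. Hence $\pi_*M_t=\lfloor tD\rfloor$, and $\pi_*\OO_Y(M_t)\subset\FF_t$. Conversely, if $\Div(g)+tD\geq0$ on an open set, then $\Div(\pi^*g)+tP+A\geq0$ on its preimage. So $g$ is a section of $\pi_*\OO_Y(M_t)$. Finally $\pi_*T_m=S$, so $\FF_{m-\eps}=\OO_X(mD-S)$.

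(2) Put $T:=T_t$. Choose an ample Cartier divisor $E$ on $X$ such that $E+(t-\eps-1)D$ is ample and $\pi_*\OO_T(M_t)\otimes\OO_X(E)$ is globally generated. By \eqref{eq:M} and Bertini's theorem,
\[
M_{t-\eps}+\pi^*E\sim_{\QQ}K_Y+\Sigma_{t-\eps}+\tfrac1kR
\]
for a positive integer $k$ and a smooth divisor $R$ such that $\Sigma+R$ is reduced and snc. Theorem~\ref{thm:inj}, with $i=1$ and $G=T$, shows that
\[
H^0(Y,\OO_Y(M_t+\pi^*E))\longrightarrow H^0(T,\OO_T(M_t+\pi^*E))
\]
is surjective. By the choice of $E$, the map of sheaves $\FF_t\to\pi_*\OO_T(M_t)$ is surjective. Its kernel is $\FF_{t-\eps}$. Thus $\FF_t/\FF_{t-\eps}=\pi_*\OO_T(M_t)$, and the Leray spectral sequence gives the claim.

(3) The Leray spectral sequence embeds $H^1(X,\FF_1)$ in $H^1(Y,\OO_Y(M_1))$. By \eqref{eq:M} and Theorem~\ref{thm:inj}, the latter embeds in $H^1(Y,\OO_Y(M_m))$. The composite factors through $H^1(X,\FF_m)$.
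\end{proof}

\section{The Hodge-theoretic input}\label{sec:hodge}

The following lemma is the standard cyclic cover argument behind injectivity theorems; compare \cite{EV92,Amb14,Fuj17}. We include its proof because we need to know the local system explicitly.

\begin{lem}\label{lem:hodge}
Let $T$ be a reduced projective scheme and let $C_1,\dots,C_r$ be effective Cartier divisors on $T$. Assume that, \'etale locally at each point, $T$ is $(x_1\cdots x_k=0)\subset\mathbb A^n$ and the $C_l$ through the point are defined by distinct coordinates among $x_{k+1},\dots,x_n$. Let $C=\sum c_lC_l$ with $0<c_l\leq1$, and let $q\geq2$ be an integer with all $qc_l\in\ZZ$. Let $\LL$ be a line bundle on $T$, and let $\theta$ be a nowhere vanishing section of $\LL^{\otimes q}(qC)$.

Let $j\colon T^\circ:=T\setminus\bigcup C_l\to T$ be the inclusion. Let $V\subset\LL|_{T^\circ}$ be the rank one local system spanned by the local holomorphic $q$-th roots of $\theta$. Then
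\[
H^i(T,j_!V)\longrightarrow H^i(T,\LL)
\]
is surjective for every $i$.
\end{lem}

\begin{proof}
Form the cyclic cover \cite[Section~3]{EV92}
\[
\rho\colon W:=\Spec_T\bigoplus_{a=0}^{q-1}\LL^{\otimes a}\Bigl(\sum_l\lfloor ac_l\rfloor C_l\Bigr)\longrightarrow T,
\]
where the multiplication identifies $\theta$ with $1$. Let $Z$ be the reduced preimage of $\bigcup C_l$, and let $j'$ be the inclusion of $W\setminus Z$ in $W$.

Work \'etale locally, and let $y_l$ be the coordinate defining $C_l$. We may choose a generator $z$ of $\LL$ which, as a function on $W$, satisfies $z^q=\prod y_l^{qc_l}$. Then $W$ is the product of $(x_1\cdots x_k=0)\subset\mathbb A^k$ with the normalization $W'$ of
\[
\Bigl(z^q=\prod y_l^{qc_l}\Bigr)\subset\mathbb A^1\times\mathbb A^{n-k}.
\]
Each connected component of $W'$ is toric, and $W$ and $Z$ are unions of orbit closures in $\mathbb A^k\times W'$. So both are Du Bois. By Theorem~\ref{thm:db}, the map $\rho_*j'_!\CC\to\rho_*\mathcal I_Z$ is surjective on cohomology.

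This map is $\mu_q$-equivariant. We compute its summand for the character $a=1$. Let $g$ be a function on $\mathbb A^{n-k}$, regular off $\prod y_l=0$. Then $gz$ is regular on $W'$ and vanishes over every $(y_l=0)$ exactly when $\operatorname{ord}_{y_l}(g)+c_l>0$ for all $l$. As $0<c_l\leq1$, this means that $g$ is regular. So the summand of $\rho_*\mathcal I_Z$ is $\LL$. A local section $v$ of $\LL|_{T^\circ}$ is a locally constant function on $W$ exactly when $v^q/\theta$ is locally constant. So the summand of $\rho_*j'_!\CC$ is $j_!V$.
\end{proof}

\section{Lifting through one order}\label{sec:one}

We keep Set-up~\ref{setup}. A \emph{stratum} of $\Sigma$ is an irreducible component of an intersection of components of $\Sigma$.

\begin{defn}
A section $s\in H^0(S,\OO_S(mD))$ is \emph{transverse} if its pullback to each stratum of $\Sigma$ contained in $\Supp P$ is nonzero and has smooth, possibly empty, zero scheme.
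\end{defn}

\begin{thm}\label{thm:one}
Let $t\in\eps\ZZ$ with $1<t<m$. Let $f\in H^0(X,\FF_m/\FF_t)$, and suppose that its image $s\in H^0(X,\FF_m/\FF_{m-\eps})=H^0(S,\OO_S(mD))$ is transverse. Then $f$ lifts to $H^0(X,\FF_m/\FF_{t-\eps})$.
\end{thm}

\begin{proof}
Put $M:=M_t$ and $T:=T_t$. We may assume $T\neq0$, since otherwise $\FF_t=\FF_{t-\eps}$. The divisor $\Sigma_t$ has coefficient $1$ along $T$. Hence $\Gamma:=\Sigma_t-T$ has support $\Sigma-T$ and coefficients in $(0,1]$.

\step{1}{The obstruction}
Cover $X$ by affine open sets $U_\alpha$, and represent $f$ by rational functions $f_\alpha\in\FF_m(U_\alpha)$. We view them as rational functions on $Y$, and put $Y_\alpha:=\pi^{-1}(U_\alpha)$. Since $f_\beta-f_\alpha\in\FF_t(U_\alpha\cap U_\beta)$, we have
\begin{equation}\label{eq:diff}
\Div(f_\beta-f_\alpha)+tP\geq0\quad\text{on }Y_\alpha\cap Y_\beta.
\end{equation}
In particular $f_\beta-f_\alpha$ is a section of $\OO_Y(M)$. Let $g_{\alpha\beta}$ be its image in $\OO_T(M)$. By Lemma~\ref{lem:filtration}(2), it suffices to prove that
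\[
o:=[g_{\alpha\beta}]\in H^1(T,\OO_T(M))
\]
is zero. From now on we consider only those $Y_\alpha$ that meet $T$.

\step{2}{The local system}
Let $H_\alpha:=\Div(f_\alpha)+mP$, an effective divisor on $Y_\alpha$. The restrictions $H_\alpha|_T$ glue to the zero divisor $H$ of the pullback of $s$ to $T$. Let $y\in H\cap Y_\alpha$. The smallest stratum of $\Sigma$ through $y$ lies in $T$, so by transversality $H_\alpha$ cuts out a smooth divisor on it. Hence the equations of $H_\alpha$ and of the components of $\Sigma$ through $y$ are part of a coordinate system at $y$. Thus $H$ and the restrictions to $T$ of the components of $\Gamma$ satisfy the local hypothesis of Lemma~\ref{lem:hodge}.

Choose a sufficiently divisible integer $q\geq2$, and put
\[
p:=\frac{q(t-1)}m\in\ZZ,\qquad \lambda:=1-\frac pq,\qquad \LL:=\omega_Y(T-M).
\]
Since $1<t<m$, we have $0<p/q<1$ and $\lambda\neq0$. By \eqref{eq:can}, there is a rational $q$-canonical form $\Theta$ on $Y$ with divisor $q(P+A-\Sigma)$. As a rational section of $\LL^{\otimes q}$, it has divisor
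\[
q(P+A-\Sigma+T-M)=-q(\Sigma_t-T)-q(t-1)P=-q\Gamma-pmP.
\]
Therefore
\[
\theta_\alpha:=f_\alpha^{-p}\,\Theta
\]
generates $\LL^{\otimes q}(q\Gamma+pH_\alpha)$ on $Y_\alpha$. Its restriction to $T$ is $s^{-p}\otimes\Theta|_T$, which does not depend on $\alpha$. We obtain a nowhere vanishing section $\theta$ of $\LL^{\otimes q}|_T(qC)$, where $C:=\Gamma|_T+\frac pqH$.

Let $j\colon T^\circ=T\setminus(H\cup\Supp\Gamma)\to T$ and $V\subset\LL|_{T^\circ}$ be as in Lemma~\ref{lem:hodge}. By that lemma,
\begin{equation}\label{eq:surj}
H^{n-2}(T,j_!V)\longrightarrow H^{n-2}(T,\LL|_T)\quad\text{is surjective.}
\end{equation}

\step{3}{The obstruction becomes a coboundary of polar parts}
We now work in the analytic topology. Let $\omega_Y(*T)$ be the sheaf of meromorphic $n$-forms with poles of any order along $T$, and put $\mathcal Q:=\omega_Y(*T)/\omega_Y$. This is a sheaf on $T$ that contains $\omega_T=\omega_Y(T)/\omega_Y$. The product $\OO_T(M)\otimes\LL|_T\to\omega_T\subset\mathcal Q$ defines a map
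\[
\Phi\colon\OO_T(M)\longrightarrow\mathcal H:=\mathcal Hom_{\CC}(j_!V,\mathcal Q),\qquad \Phi(g)(v)=gv.
\]
We claim that $\Phi(o)=0$ in $H^1(T,\mathcal H)$. A section of $\mathcal H$ over an open set $U\subset T$ is simply a $\CC$-linear map of sheaves $V\to\mathcal Q$ over $U\cap T^\circ$. So we only have to compute at points of $T^\circ$.

Let $y\in T^\circ\cap Y_\alpha$. Near $y$ we have $\Sigma=T$, $\Div(f_\alpha)=-mP$, and $\theta_\alpha$ generates $\LL^{\otimes q}$. The germs at $y$ of the $q$-th roots of $\theta_\alpha$ span a complex line in $\LL_y$, and restriction to $T$ maps this line isomorphically onto $V_y$. For $v\in V_y$, let $v_\alpha$ be the element of this line that restricts to $v$. Then $f_\alpha v_\alpha$ is a meromorphic $n$-form with poles only along $T$. The rule
\[
\phi_\alpha(v):=f_\alpha v_\alpha \bmod\omega_Y
\]
defines a section $\phi_\alpha\in\mathcal H(T\cap Y_\alpha)$.

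Suppose that $y$ also lies in $Y_\beta$, and write $f_\beta=f_\alpha(1+\xi)$. By \eqref{eq:diff}, $\Div(\xi)\geq(m-t)P$ near $y$. So $\xi$ is holomorphic and vanishes on $T$. Since $\theta_\beta=(1+\xi)^{-p}\theta_\alpha$, we have $v_\beta=(1+\xi)^{-p/q}v_\alpha$, with the branch that equals $1$ on $T$. Therefore
\begin{equation}\label{eq:taylor}
f_\beta v_\beta-f_\alpha v_\alpha
=\bigl((1+\xi)^\lambda-1\bigr)f_\alpha v_\alpha
=\Bigl(\lambda+\tbinom\lambda2\xi+\cdots\Bigr)(f_\beta-f_\alpha)v_\alpha.
\end{equation}
The form $(f_\beta-f_\alpha)v_\alpha$ lies in $\OO_Y(M)\otimes\LL=\omega_Y(T)$, so its product with $\xi$ is holomorphic. Modulo $\omega_Y$, equation \eqref{eq:taylor} thus reads
\[
\phi_\beta-\phi_\alpha=\lambda\,\Phi(g_{\alpha\beta}).
\]
As $\lambda\neq0$, this proves the claim.

\step{4}{Duality}
Serre duality on the Cartier divisor $T\subset Y$ says that the pairing
\[
H^1(T,\OO_T(M))\times H^{n-2}(T,\LL|_T)\xrightarrow{\ \cup\ }H^{n-1}(T,\omega_T)\xrightarrow{\ \partial\ }H^n(Y,\omega_Y)=\CC
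\]
is perfect. Here $\partial$ is the connecting map of $0\to\omega_Y\to\omega_Y(T)\to\omega_T\to0$. This sequence maps to $0\to\omega_Y\to\omega_Y(*T)\to\mathcal Q\to0$, so $\partial$ factors through $H^{n-1}(T,\mathcal Q)$.

Let $\gamma\in H^{n-2}(T,\LL|_T)$. By \eqref{eq:surj}, it is the image of some $\widetilde\gamma\in H^{n-2}(T,j_!V)$. Cup products are natural, so the image of $o\cup\gamma$ in $H^{n-1}(T,\mathcal Q)$ is $\Phi(o)\cup\widetilde\gamma$, formed with the evaluation map $\mathcal H\otimes_{\CC}j_!V\to\mathcal Q$. This is zero by Step~3. Hence $\partial(o\cup\gamma)=0$ for every $\gamma$, and $o=0$.
\end{proof}

\section{Lifting through the remaining orders}\label{sec:finite}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
Since $\OO_S(mD)$ is globally generated and $\Sigma$ has finitely many strata, Bertini's theorem shows that a general $s\in H^0(S,\OO_S(mD))$ is transverse. The image of the restriction map is a linear subspace, so it suffices to extend such an $s$.

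View $s$ as a section of $\FF_m/\FF_{m-\eps}$, and note that $m-\eps\geq1$. Applying Theorem~\ref{thm:one} for $t=m-\eps,m-2\eps,\dots,1+\eps$, we lift $s$ to $H^0(X,\FF_m/\FF_1)$. By Lemma~\ref{lem:filtration}(3), the connecting map $H^0(X,\FF_m/\FF_1)\to H^1(X,\FF_1)$ is zero. So $s$ lifts to $H^0(X,\FF_m)=H^0(X,\OO_X(mD))$.

It follows that $|mD|$ has no base point on $S$. It has none outside $S$, because it contains the divisor $mD$.
\end{proof}

\section{Proof of the main theorems}\label{sec:main}

\begin{thm}\label{thm:nef}
Assume Conjecture~\ref{conj:nv} in dimension $d-1$. Let $(X,B)$ be a projective lc pair of dimension $n\leq d$ such that $K_X+B$ is nef and $|K_X+B|_{\RR}\neq\emptyset$. Then $K_X+B$ is semi-ample.
\end{thm}

\begin{proof}
We use induction on $n$; the case $n=0$ is trivial. By Theorem~\ref{thm:mmp}(1) and the induction hypothesis,
\begin{equation}\label{eq:ind}
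\text{nef log canonical divisors of projective lc pairs of dimension $<n$ are semi-ample.}
\end{equation}
Semi-ampleness can be checked after a birational pullback, and it is preserved by convex combinations. We pass to a $\QQ$-factorial dlt modification, apply Lemma~\ref{lem:rational}, and pass to such a modification again. We may then assume that $(X,B)$ is a $\QQ$-factorial dlt $\QQ$-pair with $K_X+B\sim_{\QQ}D\geq0$.

Take $(X',B')$ and $D'$ from Proposition~\ref{prop:reduction}. By adjunction and \eqref{eq:ind}, $D'$ is semi-ample on each component of $\lfloor B'\rfloor$. By Theorem~\ref{thm:fg}(1), it is semi-ample on $\lfloor B'\rfloor$, and hence on the closed subscheme $\Supp D'$ with its reduced structure. If $D'\neq0$, Theorem~\ref{thm:lift} shows that $D'$ is semi-ample, and this is also true if $D'=0$. Therefore
\[
\nu(D)\leq\nu(D')=\kappa(D')\leq\kappa(D)\leq\nu(D),
\]
so $\kappa(K_X+B)=\nu(K_X+B)$. By adjunction and \eqref{eq:ind}, the restriction of $K_X+B$ to every lc center is semi-ample. Theorem~\ref{thm:fg}(2) completes the proof.
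\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
By Theorem~\ref{thm:mmp}(2) and (3), the pair $(X,B)$ has a minimal model. Its log canonical divisor is nef and $\RR$-linearly equivalent to an effective divisor. So it is semi-ample by Theorem~\ref{thm:nef}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
If $K_X+B$ is not pseudo-effective, Theorem~\ref{thm:mmp}(3) gives a Mori fiber space. Otherwise, Theorem~\ref{thm:mmp}(1) shows that $|K_X+B|_{\RR}\neq\emptyset$ and that Conjecture~\ref{conj:nv} holds in dimension $d-1$. Theorem~\ref{thm:main2} then gives a good minimal model. For $X$ smooth and $B=0$, the Kodaira and numerical dimensions are both $-\infty$ in the first case. In the second case both equal the Iitaka dimension of the semi-ample canonical divisor of the minimal model.
\end{proof}

\section{An application and final remarks}\label{sec:final}

Conjecture~\ref{conj:nv} holds in dimension three, by the threefold minimal model program and \cite{Miy88}. Theorem~\ref{thm:main2} therefore recovers the following statement, which appears in \cite{Liu26} for klt pairs and, in its nef form, in \cite{OAI26b} for $\QQ$-pairs.

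\begin{cor}
Every projective lc pair $(X,B)$ of dimension at most four with $|K_X+B|_{\RR}\neq\emptyset$ has a good minimal model.
\end{cor}

\begin{rem}
The condition $m\geq2$ in Theorem~\ref{thm:lift} cannot be dropped. Let $X$ be a product of two elliptic curves, and let $\Delta=D=S$ be a fiber of a projection. Then $\OO_S(S)$ is trivial, but every section of $\OO_X(S)$ vanishes on $S$.
\end{rem}

\begin{rem}
The factor $\lambda$ in \eqref{eq:taylor} shows where the sign of $K_X+\Delta$ matters. If $X$ and $S$ are smooth and $K_X+S\sim cS$, the exponent that produces a simple pole in Section~\ref{sec:sketch} is $\lambda=(m+c-t)/m$. For $c\geq0$ it is positive whenever $t<m$. Now let $X$ be the ruled surface given by the nonsplit self-extension of the trivial bundle on an elliptic curve, and let $S$ be the section with trivial normal bundle. Then $c=-1$, so $\lambda$ vanishes at the first step $t=m-1$. And indeed no multiple of $S$ moves on this surface.
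\end{rem}

\end{document}
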